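\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{introtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

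\begin{document}

\title{Grassmann flips without Borel--Weil--Bott}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ballard, Chidambaram, Favero, McFaddin and Vandermolen on the $Q$-construction for Grassmann flips. The kernel $Q$ is idempotent, it lifts the derived category of a GIT quotient onto Kapranov's window, and it induces a semi-orthogonal decomposition with an explicit complement. We obtain the window by evaluating equivariant maps at the identity matrix and then splitting off its generators with a trace map. The only cohomology groups of a projective variety that we need to know are those of line bundles on projective space.
\end{abstract}

\keywords{Derived categories, birational geometry, representation theory}
\maketitle

\section*{Introduction}

Bondal and Orlov \cite{BO} predicted that flops induce equivalences of derived categories and that flips induce embeddings. Grassmann flips are a basic test of this prediction in which the symmetry group is not abelian. They are usually studied by computing the cohomology of many homogeneous vector bundles. In this paper we show that those computations can be avoided.

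Let $V,W,W'$ be vector spaces of dimensions $d,m,m'$, with $m,m'\geq d\geq 1$, over an arbitrary field of characteristic zero. The group $G=\GL(V)$ acts on the space $Z$ of diagrams $W'\to V\to W$. The Grassmann flip relates the two GIT quotients $Z^+$ and $Z^-$. Extending the $Q$-construction of \cite{BDF}, Ballard, Chidambaram, Favero, McFaddin and Vandermolen \cite{BCFMV} used the monoid $\End(V)$ to define a kernel $Q$ on $[Z/G]\times[Z/G]$. We reprove their three theorems. The first compares $Q$ with the kernel $\Delta$ of the identity.

\begin{introtheorem}\label{thm:1}
The natural morphism $Q\to\Delta$ induces an isomorphism $Q\circ Q\to Q$.
\end{introtheorem}

The restriction $P$ of $Q$ to $Z^+\times Z^-$ defines functors $\Phi_P\colon\Db(Z^+)\to\Db(Z^-)$ and $\Phi_P'\colon\Db(Z^-)\to\Db(Z^+)$. The main theorem describes them.

\begin{introtheorem}\label{thm:2}
The following statements hold for every Grassmann flip.
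\begin{enumerate}
\item If $m>m'$, then $(\det V)^{m'-d}\otimes\Phi'_P$ is fully faithful and gives a semi-orthogonal decomposition
\[
\Db(Z^+)=\langle \sO_{d,m-1},\Db(Z^-)\rangle .
\]
Here $\sO_{d,m-1}$ is generated by the explicit objects of Definition~\ref{def:O}, which are supported on the unstable locus for $Z^-$. It is also the kernel of the functor $\Phi_P$.
\item If $m<m'$, then $(\det V)^{d-m}\otimes\Phi_P$ is fully faithful and gives a semi-orthogonal decomposition
\[
\Db(Z^-)=\langle \sO_{d,m'-1},\Db(Z^+)\rangle .
\]
Here $\sO_{d,m'-1}$ is generated by the corresponding objects for the transposed flip, which are supported on the unstable locus for $Z^+$.
\item If $m=m'$, then $\Phi_P$ is an equivalence.
\end{enumerate}
\end{introtheorem}

It rests on the following description of a window.

\begin{introtheorem}\label{thm:3}
The kernel $Q|_{Z^+\times[Z/G]}$ defines a fully faithful functor
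\[
\Phi_+\colon \Db(Z^+)\to\Db([Z/G]),
\]
and restriction to $Z^+$ is a left inverse of it. Its essential image is generated by Kapranov's representations $\Sigma^\lambda V$, where $m-d\geq\lambda_1\geq\dots\geq\lambda_d\geq0$.
\end{introtheorem}

There are several earlier approaches. Donovan and Segal \cite{DS} obtained the window and the flop equivalence from Kapranov's exceptional collection \cite{Kap} and the accompanying vanishing theorems. Buchweitz, Leuschke and Van den Bergh \cite{BLV} obtained the embedding in any characteristic, starting from a tilting bundle on the Grassmannian. The proof in \cite{BCFMV} uses Bousfield localization and Kapranov's vanishing lemma for the window. For the complement it uses the exact sequences of \cite[Theorem A.7]{DS}, the Littlewood--Richardson rule and the Borel--Weil--Bott theorem. Toda \cite{Toda} decomposed the complement further by combining the window theorem of \cite{HL,BFK} with categorified Hall products. Finer decompositions over general bases, which we do not treat, were proved by Jiang \cite{Jiang} with a derived Borel--Weil--Bott theorem, and by Jiang and Zong \cite{JZ} with derived blow-ups and Clifford relations.

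Our proof uses none of these results. Its inputs are the basic facts on representations of $\GL(V)$ listed in Section~\ref{sec:notation}, Koszul complexes, Grothendieck duality, and the cohomology of line bundles on projective space. Kapranov's theorem comes out as a special case.

The idea is as follows. The kernel $Q$ lives on the space of diagrams $W'\to V_1\xrightarrow{c}V_2\to W$. A polynomial representation $F$ can be applied to $c$ even when $c$ is singular, and this computes all morphisms from $F(V)$ to $\Phi_+M$. Kapranov's representations are exactly the irreducible $F$ for which $F$ and $F^\vee\otimes(\det V)^{m-d}$ are \emph{both} polynomial. Applying these two representations to $c$ gives maps
\[
F(V_1)\longrightarrow F(V_2)\longrightarrow F(V_1)\otimes(\det V_2\otimes\det V_1^\vee)^{m-d},
\]
and the last factor is a relative canonical bundle. By duality, $F(V)$ is then a direct summand of an object in the image of $\Phi_+$. This replaces the vanishing theorems. The orthogonality in Theorem~\ref{thm:2} follows by a consideration of supports, and generation follows by induction on $|\lambda|$.

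Several ingredients have precedents. The Koszul resolution in Section~\ref{sec:res} is that of \cite{BCFMV}, and is a form of Kapranov's resolution of the diagonal. Lemma~\ref{lem:eval} is a variant of the observation in \cite[Section 5.2]{BCFMV} that $Q$ truncates to polynomial representations. Our proof of Theorem~\ref{thm:1} is theirs, with a substitution in place of Weyl's theorem. Maps of the form $F(c)$ appear in \cite[Section 4]{BLV}. Deducing vanishing from a splitting and duality is in the spirit of Kov\'acs \cite{Kov}. Generation by induction along Koszul complexes of unstable loci is the method of \cite{DS,SV,Toda}. Our contribution is the splitting of Proposition~\ref{prop:split}, together with the weight estimate of Lemma~\ref{lem:N}, which needs no explicit resolutions.

\section{Notation and conventions}\label{sec:notation}

The base field $\kk$ has characteristic zero. We put
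\[
n:=m-d,\qquad n':=m'-d.
\]
Functors on sheaves are derived, $\Db$ is the bounded derived category of coherent sheaves, and $\Hom^*$ denotes morphisms of all degrees. Our stacks are smooth, so $(-)^\vee$ is a duality on $\Db$. The subcategory \emph{generated} by some objects is the smallest thick subcategory containing them. In a semi-orthogonal decomposition $\langle\mathsf A,\mathsf B\rangle$ we have $\Hom^*(\mathsf B,\mathsf A)=0$.

Representations are algebraic and finite dimensional. We use the following textbook facts; see \cite{Pro}. Every representation $F$ of $G$ is a direct sum of the irreducible representations $\Sigma^\lambda V$ with highest weights $\lambda_1\geq\dots\geq\lambda_d$. Scalars act on $\Sigma^\lambda V$ with weight $|\lambda|=\sum\lambda_i$, which we call its \emph{degree}. One calls $F$ \emph{polynomial} if the action extends to a morphism $\End(V)\to\End(F)$. Each of the following is equivalent to this:
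\begin{itemize}
\item all weights of $F$ have non-negative coordinates;
\item every summand $\Sigma^\lambda V$ of $F$ has $\lambda_d\geq0$;
\item $F$ is a direct summand of a direct sum of tensor powers of $V$.
\end{itemize}
A vector bundle $E$ of rank $d$ has an associated bundle $F(E)$. If $F$ is polynomial, then \emph{every} map $c\colon E_1\to E_2$ of rank $d$ bundles induces a map $F(c)\colon F(E_1)\to F(E_2)$.

We say that $F$ has \emph{type $[u,v]$} if all coordinates of all its weights lie in $[u,v]$. Equivalently, both $F\otimes(\det V)^{-u}$ and $F^\vee\otimes(\det V)^{v}$ are polynomial. The irreducible representations of type $[0,n]$ are Kapranov's.

Finally, we use Grothendieck duality in the following form \cite{Has}. Let $p\colon Y\to Z$ be a $G$-equivariant projective morphism between smooth varieties of equal dimension. On equivariant derived categories, $p_*$ has the right adjoint $p^!=p^*(-)\otimes\omega_p$, where $\omega_p=\omega_Y\otimes p^*\omega_Z^{-1}$. The adjunction is compatible with restriction to invariant open subsets of $Z$.

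\section{The kernel}

\subsection{The flip}

Let $Z=\Hom(W',V)\times\Hom(V,W)$ and $\cZ=[Z/G]$. We write points of $\cZ$ as diagrams
\[
W'\xrightarrow{\ a\ }V\xrightarrow{\ b\ }W,
\]
and use the letter $V$ for the tautological bundle as well. The quotient $Z^+$ is the open substack where $b$ is injective, and $Z^-$ is the open substack where $a$ is surjective. Let $j_\pm\colon Z^\pm\to\cZ$ be the inclusions. Sending $(a,b)$ to $S=b(V)$ makes $Z^+$ a vector bundle
\[
\pi\colon Z^+\to\Gr:=\Gr(d,W)
\]
with fiber $\Hom(W',S)$.

\begin{defn}
Let $\K[u,v]\subset\Db(\cZ)$ be generated by the bundles $F(V)$ with $F$ of type $[u,v]$. We allow $u=-\infty$ and $v=\infty$.
\end{defn}

Note that $\K[u,v]^\vee=\K[-v,-u]$ and $\K[u,v]\otimes\det V=\K[u+1,v+1]$.

\subsection{The object $Q$}

Take two copies $V_1,V_2$ of $V$ and put $G_i=\GL(V_i)$. Let $\bQ$ be the affine space of diagrams
\[
W'\xrightarrow{\ a\ }V_1\xrightarrow{\ c\ }V_2\xrightarrow{\ b\ }W,
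\]
and let $\cQ=[\bQ/G_1\times G_2]$. Define $p,s\colon\cQ\to\cZ$ by
\[
p(a,c,b)=(a,bc),\qquad s(a,c,b)=(ca,b),
\]
so that $p^*V=V_1$ and $s^*V=V_2$. The map $e\colon\cZ\to\cQ$ given by $e(a,b)=(a,1,b)$ is an open immersion onto the locus where $c$ is invertible. It satisfies $pe=se=\id$.

The kernel $Q$ is the ring $\kk[\bQ]$, viewed as an equivariant module on $Z\times Z$ through $s$ and $p$. Our $a,c,b$ are the coordinates $A^L,C,B^R$ of \cite{BCFMV}. The integral transform of $Q$ is $p_*s^*$. The kernel of the identity is $\Delta=Q[1/\det c]$, and $Q\to\Delta$ is the inclusion.

\begin{lem}\label{lem:eval}
Let $F$ be polynomial. The map $F(V)^\vee\to s_*F(V_1)^\vee$ adjoint to $F(c)^\vee\colon F(V_2)^\vee\to F(V_1)^\vee$ is an isomorphism.
\end{lem}

\begin{proof}
The schemes $\bQ$ and $Z$ are affine and $G_1$ is linearly reductive, so $s_*$ takes $G_1$-invariant sections over $\bQ$. Thus the source is the module of polynomial maps $g\colon Z\to F^\vee$. The target is the module of polynomial maps $f\colon\bQ\to F^\vee$ such that
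\[
f(a,c,b)=f(\gamma a,c\gamma^{-1},b)\circ F(\gamma)\qquad\text{for all }\gamma\in G_1 .
\]
Our map sends $g$ to $g(ca,b)\circ F(c)$, and setting $c=1$ recovers $g$. Conversely, taking $\gamma=c$ gives $f(a,c,b)=f(ca,1,b)\circ F(c)$ for invertible $c$. Both sides are polynomial, so this holds for all $c$.
\end{proof}

The same substitution proves idempotence.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By definition $Q\circ Q=(Q\otimes^{\mathbf L}_{\kk[Z]}Q)^G$, where $\kk[Z]$ acts through $s$ on one factor and through $p$ on the other. Use coordinates $(a,c,b)$ and $(a',c',b')$ on the two factors. The derived tensor product is the Koszul complex of the equations $a'=ca$ and $b=b'c'$. These eliminate the variables $a'$ and $b$, so they form a regular sequence. Hence $Q\circ Q$ is the ring of $G_2$-invariant functions on the space of diagrams
\[
W'\xrightarrow{\ a\ }V_1\xrightarrow{\ c\ }V_2\xrightarrow{\ c'\ }V_3\xrightarrow{\ b'\ }W .
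\]
Such a function satisfies
\[
f(a,c,c',b')=f(a,1,c'c,b')=f(a,c'c,1,b')
\]
for invertible $c$ and $c'$, and therefore everywhere. The two maps $Q\circ Q\to Q$ induced by $Q\to\Delta$ are the restrictions to $c=1$ and to $c'=1$. Both are inverse to the map $g\mapsto g(a,c'c,b')$.
\end{proof}

\subsection{The integral transform}

Let $\cQ_+=s^{-1}(Z^+)$, and keep the letters $p$ and $s$ for the restrictions to $\cQ_+$. The functor in Theorem~\ref{thm:3} is $\Phi_+=p_*s^*$, formed on $\cQ_+$. If $bc$ is injective then $c$ is invertible, so $p^{-1}(Z^+)=e(Z^+)$. Thus $p$ is an isomorphism over $Z^+$, and
\begin{equation}\label{eq:inverse}
j_+^*\Phi_+\cong\id .
\end{equation}

\begin{prop}\label{prop:adj}
For $X\in\K[0,\infty]$ and $M\in\Db(Z^+)$, restriction to $Z^+$ is a bijection
\[
\Hom^*(X,\Phi_+M)\longrightarrow\Hom^*(j_+^*X,M).
\]
\end{prop}

\begin{proof}
We may assume that $X=F(V)$ with $F$ polynomial. The map in question is then the second arrow in
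\[
H^*(Z^+,F(V)^\vee\otimes M)\xrightarrow{\ F(c)^\vee\circ s^*\ }
H^*(\cQ_+,F(V_1)^\vee\otimes s^*M)\xrightarrow{\ e^*\ }
H^*(Z^+,F(V)^\vee\otimes M).
\]
The first arrow is bijective by Lemma~\ref{lem:eval} and the projection formula. The composite is the identity, because $se=\id$ and $e^*c=1$.
\end{proof}

\section{A Koszul resolution}\label{sec:res}

On $\cQ_+$ the map $b$ identifies $V_2$ with a subspace $S\subset W$, and $c$ is determined by $bc$. Hence $\cQ_+=[Y/G]$, where
\[
Y=\{(S,a,b)\in\Gr\times Z \mid b(V)\subset S\}.
\]
In this description $V_1=V$ and $V_2=S$, and the maps $\pi s$ and $p$ are the two projections. In particular $p$ is projective and surjective, and $\Phi_+$ takes values in $\Db(\cZ)$.

The variety $Y$ is a subbundle of codimension $dn$ in the trivial bundle $\Gr\times Z\to\Gr$. It is cut out by the section $V\to W\to W/S$ of $V^\vee\otimes W/S$, a bundle of rank $dn$. So $\cO_Y$ has a Koszul resolution with terms $\bigwedge^i(V\otimes(W/S)^\vee)$. Since $\Omega_{\Gr}=S\otimes(W/S)^\vee$, adjunction gives
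\begin{equation}\label{eq:omega}
\omega_p=\det(S\otimes(W/S)^\vee)\otimes\det(V^\vee\otimes W/S)=(\det V_2)^n\otimes(\det V_1)^{-n}.
\end{equation}

\begin{prop}\label{prop:image}
The functor $\Phi_+$ takes values in $\K[0,n]$.
\end{prop}

\begin{proof}
Since $\pi$ is affine, $\pi^*\cO(1)$ is ample, and every coherent sheaf on $Z^+$ has a left resolution by sums of its powers. Since $Z^+$ is smooth, the sheaf is a direct summand of a sufficiently long truncation of this resolution. It therefore suffices to treat $\Phi_+\pi^*N$ for a line bundle $N$ on $\Gr$.

By the Koszul resolution, $\Phi_+\pi^*N$ is an iterated extension of shifts of the bundles on $\cZ$ associated with the representations
\[
H^k\Big(\Gr,\,N\otimes{\textstyle\bigwedge^i}(V\otimes(W/S)^\vee)\Big).
\]
The group $G$ acts here only through $V$. A basis of $V$ writes $V\otimes(W/S)^\vee$ as a sum of $d$ bundles of rank $n$, each scaled by one coordinate of the diagonal torus. So all weights of its exterior powers have coordinates in $[0,n]$. The same then holds for the cohomology groups.
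\end{proof}

\section{Comparing the two quotients}

\subsection{Windows from duality}

The next proposition takes the place of Kapranov's vanishing theorem.

\begin{prop}\label{prop:split}
If $F$ has type $[0,n]$, then $F(V)$ is a direct summand of $\Phi_+j_+^*F(V)$.
\end{prop}

\begin{proof}
Both $F$ and $F'=F^\vee\otimes(\det V)^n$ are polynomial. By \eqref{eq:omega}, the map $F(c)$ and the twist of $F'(c)^\vee$ by $(\det V_2)^n$ are morphisms
\[
p^*F(V)=F(V_1)\longrightarrow F(V_2)\longrightarrow F(V_1)\otimes\omega_p=p^!F(V)
\]
on $\cQ_+$. Their adjoints are morphisms
\[
F(V)\longrightarrow p_*F(V_2)=\Phi_+j_+^*F(V)\longrightarrow F(V).
\]
Over $Z^+$ both $p$ and $c$ are invertible. So the composite $\theta$ is an endomorphism of the vector bundle $F(V)$ which is invertible over $Z^+$.

Let $f=\det\theta$, a function on $\cZ$. The functions $f\circ p$ and $f\circ s$ agree on the dense open substack $e(Z^+)$, hence on all of $\cQ_+$. Now $f\circ s$ has no zeros on $\cQ_+$, and $p\colon\cQ_+\to\cZ$ is surjective. Therefore $f$ has no zeros, and $\theta$ is an automorphism.
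\end{proof}

The following statement contains Theorem~\ref{thm:3}.

\begin{thm}\label{thm:window}
The functor $j_+^*$ is bijective on $\Hom^*(X,X')$ for $X\in\K[0,\infty]$ and $X'\in\K[0,n]$. It restricts to an equivalence $\K[0,n]\to\Db(Z^+)$ with inverse $\Phi_+$.
\end{thm}

\begin{proof}
Fix $X$. The objects $X'\in\Db(\cZ)$ for which $j_+^*$ is bijective on $\Hom^*(X,X')$ form a thick subcategory. It contains the image of $\Phi_+$ by Proposition~\ref{prop:adj}, so it contains $\K[0,n]$ by Proposition~\ref{prop:split}. In particular $j_+^*$ is fully faithful on $\K[0,n]$. By Proposition~\ref{prop:image} and \eqref{eq:inverse}, the functor $j_+^*\colon\K[0,n]\to\Db(Z^+)$ has the right inverse $\Phi_+$. Hence the two functors are inverse equivalences.
\end{proof}

\begin{rem}
So far we have not used $m'\geq d$. For $W'=0$ we have $Z^+=\Gr$. Theorem~\ref{thm:window} then says that the bundles $\Sigma^\lambda S$ of type $[0,n]$ generate $\Db(\Gr)$, and that
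\[
\Hom^*(\Sigma^\lambda S,\Sigma^\mu S)=\Hom_G\big(\Sigma^\lambda V,\Sigma^\mu V\otimes\Sym(V\otimes W^\vee)\big),
\]
concentrated in cohomological degree zero. Comparing the degrees of the representations shows that these bundles form a full strong exceptional collection. This is Kapranov's theorem.
\end{rem}

\subsection{The equivalence}

Transposition sends $W'\to V\to W$ to $W^\vee\to V^\vee\to W'^\vee$. It exchanges $Z^+$ with $Z^-$, $n$ with $n'$, $p$ with $s$, and $V$ with $V^\vee$. Let $\Phi_-=s_*p^*$, formed on the open substack $\cQ_-\subset\cQ$ where $a$ is surjective. The functors defined by $P$ are
\[
\Phi_P=j_-^*\Phi_+,\qquad \Phi_P'=j_+^*\Phi_- .
\]

\begin{cor}\label{cor:minus}
For each integer $u$, the functor $j_-^*\colon\K[u,u+n']\to\Db(Z^-)$ is an equivalence. For $u=-n'$ its inverse is $\Phi_-$. Moreover, $j_-^*$ is bijective on $\Hom^*(X,X')$ in each of the following cases:
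\begin{enumerate}
\item[(a)] $X\in\K[0,n']$ and $X'\in\K[0,n]$;
\item[(b)] $X\in\K[0,n]$ and $X'\in\K[n-n',n]$.
\end{enumerate}
\end{cor}

\begin{proof}
The transpose of Theorem~\ref{thm:window} gives the equivalence for $u=-n'$. It also gives bijectivity for $X\in\K[-\infty,0]$ and $X'\in\K[-n',0]$. Tensoring with powers of $\det V$ gives the other equivalences and (b). The identity $\Hom^*(X,X')=\Hom^*(X'^\vee,X^\vee)$ gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(3)]
If $n=n'$, then $\Phi_P$ is the composite of the equivalences $\Phi_+\colon\Db(Z^+)\to\K[0,n]$ and $j_-^*\colon\K[0,n]\to\Db(Z^-)$.
\end{proof}

\begin{rem}
Suppose that $a\colon W'\to V_1$ is surjective and $b\colon V_2\to W$ is injective. A map $W'\to W$ which factors through each of them is $bca$ for a unique $c$. The same holds in families, so $\cQ_+\cap\cQ_-=Z^+\times_{\Hom(W',W)}Z^-$. Thus $P$ is the structure sheaf of the fiber product, as observed in \cite{BCFMV}.
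\end{rem}

\subsection{The orthogonal complement}

From now on assume $n>n'$. Let $\PP$ be the projective space of hyperplanes $H\subset V$, with tautological sequence
\[
0\to H\to V\to L\to0 .
\]
Consider the stack
\[
\cS=\big[\{(H,a,b)\in\PP\times Z\mid a(W')\subset H\}/G\big]
\]
and its projection $h\colon\cS\to\cZ$. The image of $h$ is the complement of $Z^-$.

\begin{defn}\label{def:O}
Let $n\geq\lambda_1\geq\dots\geq\lambda_d\geq0$. Put $t=\lambda_d$ and $\delta=(\lambda_1-t,\dots,\lambda_{d-1}-t)$, and set
\[
E_\lambda:=\big(h_*\Sigma^\delta H^\vee\big)^\vee\otimes(\det V)^t .
\]
The category $\sO_{d,m-1}\subset\Db(\cZ)$ is generated by the $E_\lambda$ with $t<n-n'$. We use the same name for its restriction to $Z^+$.
\end{defn}

\begin{rem}
In \cite[Remark 5.4.3]{BCFMV} this category is generated by $\mathsf{US}_{d,i}\otimes(\det V)^{m-1-i}$ for $m'\leq i\leq m-1$. There $\mathsf{US}_{d,i}$ is generated by the objects $(h_*\Sigma^\delta H^\vee)^\vee$ with $\delta_1\leq i+1-d$; their Young diagrams are the transposes of ours. Setting $t=m-1-i$ gives exactly our generators. (The recursion in \cite[Definition 5.4.2]{BCFMV} agrees with that closed form once $\mathsf{US}_{d,j}$ is read as $\mathsf{US}_{d,j+1}$ in its last clause.)
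\end{rem}

\begin{thm}\label{thm:sod}
The category $\sO_{d,m-1}$ consists of the objects of $\K[0,n]$ which vanish on $Z^-$, and there is a semi-orthogonal decomposition
\[
\K[0,n]=\langle\sO_{d,m-1},\K[0,n']\rangle .
\]
\end{thm}

\begin{proof}
Let $\sN$ be the kernel of $j_-^*$ on $\K[0,n]$. Given $X\in\K[0,n]$, use Corollary~\ref{cor:minus} to choose $A\in\K[0,n']$ and $B\in\K[n-n',n]$ whose restrictions to $Z^-$ are isomorphic to that of $X$. By (a) and (b), these isomorphisms lift to maps $A\to X$ and $X\to B$. The cones of both maps lie in $\sN$. Again by (a) and (b),
\[
\Hom^*(\K[0,n'],\sN)=0\quad\text{and}\quad\Hom^*(\sN,\K[n-n',n])=0 .
\]
We obtain two semi-orthogonal decompositions
\[
\K[0,n]=\langle\sN,\K[0,n']\rangle=\langle\K[n-n',n],\sN\rangle .
\]

It remains to identify $\sN$. Lemma~\ref{lem:gen} below shows that $\sO_{d,m-1}\subset\K[0,n]$. Its generators vanish on $Z^-$, so $\sO_{d,m-1}\subset\sN$. The projection $\K[0,n]\to\sN$ of the second decomposition kills $\K[n-n',n]$ and is the identity on $\sN$. By Lemma~\ref{lem:gen}, it therefore takes values in $\sO_{d,m-1}$. Hence $\sN=\sO_{d,m-1}$.
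\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(1) and (2)]
Apply the equivalence $j_+^*\colon\K[0,n]\to\Db(Z^+)$ to Theorem~\ref{thm:sod}. By Corollary~\ref{cor:minus}, the functor $(\det V)^{n'}\otimes\Phi_-$ is an equivalence $\Db(Z^-)\to\K[0,n']$. Its composite with $j_+^*$ is $(\det V)^{n'}\otimes\Phi_P'$. The kernel of $\Phi_P=j_-^*\Phi_+$ is $j_+^*\sN$. This proves (1), and (2) is its transpose.
\end{proof}

To prove Lemma~\ref{lem:gen}, we only need bounds on the weights that occur in a resolution of $E_\lambda$.

\begin{lem}\label{lem:P}
Let $F$ be a polynomial representation of $\GL_{d-1}$. The following representations of $G$ are polynomial:
\begin{enumerate}
\item $H^*(\PP,F(H)\otimes L^v)$ for $v>-d$;
\item $H^*(\PP,F(H)^\vee\otimes L^v)^\vee$ for $v\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $F(H)=H^{\otimes u}$. This bundle is quasi-isomorphic to the complex $(V\to L)^{\otimes u}$, whose terms are sums of bundles $V^{\otimes(u-r)}\otimes L^r$ with $r\geq0$. Polynomial representations are closed under tensor products, subquotients and extensions, so we are reduced to $u=0$. For $v>-d$, the representation $H^*(\PP,L^v)$ is $\Sym^vV$ or $0$. For $v\leq0$, its dual is $\kk$, $0$, or $\Sym^{-v-d}V\otimes\det V$.
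\end{proof}

\begin{lem}\label{lem:N}
Let $\lambda,t,\delta$ be as in Definition~\ref{def:O}, with $t<n-n'$. For $0\leq i\leq m'$, the representation
\[
N_i:=H^*(\PP,\Sigma^\delta H^\vee\otimes L^{-i})^\vee\otimes(\det V)^t
\]
has type $[0,n]$, and all its summands have degree $|\lambda|+i$. Moreover, $\Sigma^\lambda V$ is a summand of $N_0$.
\end{lem}

\begin{proof}
Scalars act on $N_i$ with weight $|\delta|+i+dt=|\lambda|+i$. By Lemma~\ref{lem:P}(2), $N_i$ is polynomial. Since $\det V=\det H\otimes L$, we have
\[
N_i^\vee\otimes(\det V)^n=H^*\big(\PP,\ \Sigma^\delta H^\vee\otimes(\det H)^{n-t}\otimes L^{n-t-i}\big).
\]
Here $\Sigma^\delta H^\vee\otimes(\det H)^{n-t}$ is polynomial in $H$, because the parts of $\delta$ are at most $n-t$. Also $n-t-i>n'-m'=-d$. So $N_i^\vee\otimes(\det V)^n$ is polynomial by Lemma~\ref{lem:P}(1), and $N_i$ has type $[0,n]$.

The surjection $\Sigma^\delta V^\vee\otimes\cO_\PP\to\Sigma^\delta H^\vee$ has nonzero target. It therefore induces a nonzero map from the irreducible representation $\Sigma^\delta V^\vee$ to $H^0(\PP,\Sigma^\delta H^\vee)$. Hence $\Sigma^\lambda V=\Sigma^\delta V\otimes(\det V)^t$ is a summand of $N_0$.
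\end{proof}

\begin{lem}\label{lem:gen}
The subcategory $\mathsf T\subset\Db(\cZ)$ generated by $\sO_{d,m-1}$ and $\K[n-n',n]$ is $\K[0,n]$.
\end{lem}

\begin{proof}
The stack $\cS$ has codimension $m'$ in $[\PP\times Z/G]$ and is cut out by the section $W'\to V\to L$ of $W'^\vee\otimes L$. Its Koszul resolution has terms $\bigwedge^iW'\otimes L^{-i}$ for $0\leq i\leq m'$. Tensor it with $\Sigma^\delta H^\vee$, push forward to $\cZ$, dualize, and twist by $(\det V)^t$. This exhibits $E_\lambda$ as an iterated extension of the objects
\[
{\textstyle\bigwedge^i}W'^\vee\otimes N_i(V)[-i],\qquad 0\leq i\leq m' .
\]
Here $N_i$ is viewed as a complex with zero differential, which is possible because $G$ is linearly reductive. By Lemma~\ref{lem:N}, $E_\lambda\in\K[0,n]$ whenever $\lambda_d<n-n'$. So $\mathsf T\subset\K[0,n]$.

Conversely, we show that each of the finitely many $\Sigma^\lambda V$ of type $[0,n]$ lies in $\mathsf T$, by descending induction on $|\lambda|$. If $\lambda_d\geq n-n'$, then $\Sigma^\lambda V\in\K[n-n',n]$. Otherwise $E_\lambda\in\mathsf T$. By Lemma~\ref{lem:N} and the inductive hypothesis, $N_i(V)\in\mathsf T$ for all $i\geq1$. Therefore $N_0(V)$ lies in $\mathsf T$, and so does its summand $\Sigma^\lambda V$.
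\end{proof}

\begin{thebibliography}{BCFMV21}

\bibitem[BCFMV21]{BCFMV}
M.~R. Ballard, N.~K. Chidambaram, D.~Favero, P.~K. McFaddin, and R.~R. Vandermolen.
\newblock Kernels for Grassmann flops.
\newblock {\em J. Math. Pures Appl.}, 147:29--59, 2021. arXiv:1904.12195.

\bibitem[BDF17]{BDF}
M.~R. Ballard, C.~Diemer, and D.~Favero.
\newblock Kernels from compactifications.
\newblock arXiv:1710.01418, 2017.

\bibitem[BFK19]{BFK}
M.~Ballard, D.~Favero, and L.~Katzarkov.
\newblock Variation of geometric invariant theory quotients and derived categories.
\newblock {\em J. Reine Angew. Math.}, 746:235--303, 2019.

\bibitem[BLVdB16]{BLV}
R.-O. Buchweitz, G.~J. Leuschke, and M.~Van~den Bergh.
\newblock Non-commutative desingularization of determinantal varieties, II: Arbitrary minors.
\newblock {\em Int. Math. Res. Not. IMRN}, (9):2748--2812, 2016.

\bibitem[BO95]{BO}
A.~Bondal and D.~Orlov.
\newblock Semiorthogonal decomposition for algebraic varieties.
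\newblock arXiv:alg-geom/9506012, 1995.

\bibitem[DS14]{DS}
W.~Donovan and E.~Segal.
\newblock Window shifts, flop equivalences and Grassmannian twists.
\newblock {\em Compos. Math.}, 150(6):942--978, 2014.

\bibitem[Has09]{Has}
M.~Hashimoto.
\newblock Equivariant twisted inverses.
\newblock In {\em Foundations of Grothendieck Duality for Diagrams of Schemes}, Lecture Notes in Math. 1960. Springer, 2009.

\bibitem[HL15]{HL}
D.~Halpern-Leistner.
\newblock The derived category of a GIT quotient.
\newblock {\em J. Amer. Math. Soc.}, 28(3):871--912, 2015.

\bibitem[Jia23]{Jiang}
Q.~Jiang.
\newblock Derived categories of derived Grassmannians.
\newblock arXiv:2307.02456, 2023.

\bibitem[JZ26]{JZ}
Q.~Jiang and S.~Zong.
\newblock Flag correspondences between derived Grassmannians: Clifford relations and flops.
\newblock arXiv:2611.38859, 2026.

\bibitem[Kap88]{Kap}
M.~M. Kapranov.
\newblock On the derived categories of coherent sheaves on some homogeneous spaces.
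\newblock {\em Invent. Math.}, 92:479--508, 1988.

\bibitem[Kov00]{Kov}
S.~J. Kov\'acs.
\newblock A characterization of rational singularities.
\newblock {\em Duke Math. J.}, 102(2):187--191, 2000.

\bibitem[Pro07]{Pro}
C.~Procesi.
\newblock {\em Lie Groups: An Approach through Invariants and Representations}.
\newblock Universitext. Springer, 2007.

\bibitem[\v{S}VdB17]{SV}
\v{S}.~\v{S}penko and M.~Van~den Bergh.
\newblock Non-commutative resolutions of quotient singularities for reductive groups.
\newblock {\em Invent. Math.}, 210(1):3--67, 2017.

\bibitem[Tod21]{Toda}
Y.~Toda.
\newblock Categorical wall-crossing formula for Donaldson--Thomas theory on the resolved conifold.
\newblock arXiv:2109.07064, 2021.

\end{thebibliography}

\end{document}
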